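\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\spm}{\mathit{SPM}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Geodesic Centers of Polygonal Domains via Helly's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of computing all Euclidean geodesic centers of a polygonal domain with $n$ vertices. Wang solved it in $O(n^{11}\log n)$ time by a long case analysis. We give a short proof of this bound, using a different algorithm. Near every point, the maximum geodesic distance has a convex upper bound that is exact at that point and is made of simple pieces. By Helly's theorem, three pieces determine the radius, and two determine a center once the radius is known. The algorithm is a binary search over the resulting candidate radii. The proof also shows that there are $O(n^8)$ geodesic centers, which improves the previous bound of $O(n^{10})$.
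\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be a \emph{polygonal domain} with $n$ vertices, that is, a compact connected region of the plane bounded by one or more disjoint simple polygonal cycles. The \emph{geodesic distance} $d(s,t)$ between $s,t\in\calP$ is the Euclidean length of a shortest path joining them in $\calP$. Write
\[
\dmax(s)=\max_{t\in\calP}d(s,t)\qquad\text{and}\qquad r^*=\min_{s\in\calP}\dmax(s).
\]
A point $t$ attaining the maximum is a \emph{farthest point} of $s$. The number $r^*$ is the \emph{geodesic radius}, and a point $s$ attaining it is a \emph{geodesic center}. We want to compute all geodesic centers.

A simple polygon has a single center, and all farthest points in it are vertices. Pollack, Sharir, and Rote~\cite{PSR} found this center in $O(n\log n)$ time, and Ahn et al.~\cite{Ahn} reduced the time to $O(n)$.

Both properties fail when $\calP$ has holes: there can be several centers, and farthest points can be interior points~\cite{BKO13,BKO19}. The first algorithm for this case, due to Bae, Korman, and Okamoto~\cite{BKO19}, takes $O(n^{12+\epsilon})$ time for any $\epsilon>0$. It computes an upper envelope in every cell of the shortest path map equivalence decomposition of Chiang and Mitchell~\cite{CM}, which has size $O(n^{10})$.

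Wang~\cite{Wang16} improved the time to $O(n^{11}\log n)$ and showed that there are $O(n^{10})$ centers. His proof first determines the directions in which the distance to a farthest point decreases, by trigonometric calculations that establish the \emph{$\pi$-range property}. It then generates $O(n^{11})$ candidate points, with cases for the position of the center and for the number, positions, and degeneracy of its farthest points. Finally, it prunes the candidates using two-point shortest path queries and the decomposition of~\cite{CM}.

More recently, Wang~\cite{Wang26} gave faster algorithms for variants in which the center or the farthest points are confined to the boundary. For the general problem he obtains $O((n^7+D)\,n^{2+\epsilon})$ time, where $D$ is the worst-case size of the decomposition, for which $O(n^{10})$ is still the best bound. The proof in~\cite{Wang16} is thus the only one of the $O(n^{11}\log n)$ bound that we are aware of.

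\subsection{Our Contributions}

We give a short proof that all geodesic centers can be computed in $O(n^{11}\log n)$ time (Theorem~\ref{thm:main}). It uses neither the $\pi$-range property, the equivalence decomposition, nor two-point queries, and it makes no general position assumption. There are two ideas.

The first is a \emph{local convexity property}. We write the distance to a farthest point as a \emph{minimum}, namely as the radius of a weighted smallest enclosing disk of at most three vertices. It follows that, near any point, the epigraph of $\dmax$ contains an intersection of simple convex sets that touches the graph at that point. We call these sets \emph{constraints}. Helly's theorem for the constraints replaces the case analysis.

The second idea is to search for the radius before the centers. The radius is determined by three constraints, which gives $O(n^{11})$ candidate values. We cannot afford a shortest path map for each of them, but we can afford to sort them. For a fixed value $r$, two constraints suffice to determine a point $s$ with $\dmax(s)\le r$, if there is one. This gives only $O(n^8)$ candidate points, which can be tested one by one. A binary search then finds $r^*$, and the candidate points for $r^*$ include every center. In particular, there are $O(n^8)$ centers.

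Several ingredients come from earlier work. Lemma~\ref{lem:tight} is a form of a known observation on farthest points~\cite{BKO13,Wang16}. The same papers use the convexity of path length functions and identify the directions along which they are constant, which is the idea behind Lemma~\ref{lem:flat}. The enumeration of vertex tuples together with overlays of their shortest path maps follows~\cite{CM,BKO13,Wang16}. Lemma~\ref{lem:lex} is standard in generalized linear programming~\cite{Amenta}, and binary search with a decision procedure is standard in geometric optimization~\cite{AS}. We prove all the lemmas below.

Section~\ref{sec:pre} states the tools we use. Section~\ref{sec:obs} studies farthest points, and Section~\ref{sec:convex} proves the local convexity property. Section~\ref{sec:cand} constructs the candidates, and Section~\ref{sec:center} gives the algorithm.

\section{Preliminaries}
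\label{sec:pre}

Let $\calV$ be the set of vertices of $\calP$, and let $|pq|$ be the Euclidean distance between $p$ and $q$. We say that $p$ \emph{sees} $q$ if the segment $\overline{pq}$ lies in $\calP$. Shortest paths in $\calP$ are polygonal and bend only at vertices. Every point of $\calP$ sees all sufficiently close points of $\calP$, so $d$ is continuous. So is $\dmax$, because $|\dmax(s)-\dmax(s')|\le d(s,s')$.

As in~\cite{BKO13,BKO19,Wang16}, we use a real RAM that solves polynomial systems of constant size and degree in constant time. By quantifier elimination~\cite{BPR}, it can then find the lexicographically smallest point of a semialgebraic set of constant description complexity, or report that there is none, in constant time.

\paragraph{Shortest path maps.}
The \emph{shortest path map} $\spm(s)$ of $s\in\calP$ subdivides $\calP$ into cells by $O(n)$ edges, which are segments and hyperbolic arcs and which cover the boundary of $\calP$. Each cell has a \emph{root} $u\in\calV\cup\{s\}$ such that every point $q$ of the cell sees $u$ and satisfies $d(s,q)=d(s,u)+|uq|$. The map, together with the distances from $s$ to all vertices, can be computed in $O(n\log n)$ time~\cite{HS}. The maximum of $|uq|$ over a closed cell is attained on its boundary, so by examining each edge we obtain $\dmax(s)$ in $O(n\log n)$ time.

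We precompute $\spm(v)$ and $d(u,v)$ for all $u,v\in\calV$, in $O(n^2\log n)$ time.

\paragraph{Helly's theorem.}
If a finite family of convex sets in $\bbR^k$ has empty intersection, then some subfamily of at most $k+1$ sets has empty intersection~\cite{DGK}. The sets need not be closed. We order points lexicographically, and call the smallest point of a set, if it exists, its \emph{first point}.

\begin{lemma}\label{lem:lex}
If $p$ is the first point of the intersection of finitely many convex sets in $\bbR^k$, then $p$ is the first point of the intersection of at most $k$ of them.
\end{lemma}
\begin{proof}
The set $L$ of all points smaller than $p$ is convex. Adding $L$ to the family makes the intersection empty, so some subfamily of at most $k+1$ sets has empty intersection. This subfamily includes $L$, since all the other sets contain $p$. The intersection of its remaining members contains $p$ and misses $L$.
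\end{proof}

\section{Observations}
\label{sec:obs}

For $t\in\calP$, let $A(t)$ be $\{t\}$ if $t$ is a vertex, the supporting line of an edge if $t$ is in the relative interior of that edge, and the whole plane otherwise. Call a vertex $v$ \emph{tight} for $(s,t)$ if
\[
d(s,t)=d(s,v)+|vt|.
\]
The last bend of a shortest path from $s$ to $t$ is tight, and so is $t$ itself if $t\in\calV$. The next lemma says that any other farthest point is surrounded by tight vertices.

\begin{lemma}\label{lem:tight}
Let $t\notin\calV$ be a farthest point of $s$, and let $U$ be the set of tight vertices for $(s,t)$.
\begin{enumerate}
\item[(a)] For every $x\in A(t)\setminus\{t\}$, some $v\in U$ satisfies $|vx|>|vt|$.
\item[(b)] No line through $t$ contains $U$. In particular, $U\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $t$ is the midpoint of a segment in $\calP$, and one endpoint $t'$ of this segment has $|st'|>|st|$. Hence $d(s,t)\ge d(s,t')>|st|$. By continuity, shortest paths from $s$ to all points of $\calP$ near $t$ have a bend.

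Call a vector $w\neq0$ \emph{free} if $t_\epsilon=t+\epsilon w$ lies in $\calP$ for all small $\epsilon>0$. Let $w$ be free. As $\calV$ is finite, one vertex $v$ is tight for $(s,t_\epsilon)$ along a sequence $\epsilon\to0$, and $v\in U$ by continuity. Along this sequence, $d(s,t_\epsilon)\le d(s,t)$ gives $|vt_\epsilon|\le|vt|$, that is, $\epsilon|w|^2\le2\langle w,v-t\rangle$. Thus for every free $w$, some $v\in U$ has $\langle w,v-t\rangle>0$.

For (a), take $w=t-x$, which is free. Then $|vx|^2=|vt|^2+2\langle w,v-t\rangle+|w|^2>|vt|^2$. For (b), take $w$ normal to the line; at least one of the two normal directions is free.
\end{proof}

A \emph{type} is a pair $\tau=(A,B)$, where $A$ is a single vertex, the supporting line of an edge, or the plane, and $B\subseteq\calV$ satisfies $1\le|B|\le\dim A+1$. There are $O(n^3)$ types. For $s\in\calP$, define
\[
g_\tau(s)=\min_{x\in A}\ \max_{v\in B}\ \bigl(d(s,v)+|vx|\bigr).
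\]
Here $x$ need not lie in $\calP$ or see the vertices of $B$. The function $g_\tau$ is continuous, because $|g_\tau(s)-g_\tau(s')|\le d(s,s')$.

\begin{lemma}\label{lem:type}
For every $s\in\calP$ there is a type $\tau$ with $\dmax(s)=g_\tau(s)$.
\end{lemma}
\begin{proof}
Let $t$ be a farthest point of $s$. If $t\in\calV$, take $\tau=(\{t\},\{t\})$. Otherwise let $A=A(t)$, and for each tight vertex $v$ consider the open disk with center $v$ and radius $|vt|$. None of these disks contains $t$, so by Lemma~\ref{lem:tight} they have no common point in $A$. By Helly's theorem in $A$, the same holds for the disks of a set $B$ of at most $\dim A+1$ tight vertices. Therefore $\max_{v\in B}(d(s,v)+|vx|)\ge d(s,t)$ for all $x\in A$, with equality at $x=t$. Take $\tau=(A,B)$.
\end{proof}

The last observation is needed to find \emph{all} the centers.

\begin{lemma}\label{lem:flat}
The function $\dmax$ is not constant on any segment of positive length in $\calP$.
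\end{lemma}
\begin{proof}
Suppose that $\dmax=r$ on such a segment. For each point $s$ of the segment, choose a farthest point $t$ and record the following data: the set $A=A(t)$, the nonempty set $U$ of tight vertices for $(s,t)$, and, for each $v\in U$, the first vertex $u_v$ on a shortest path from $s$ to $v$. There are finitely many possible records, so three distinct points $s_0,s_1,s_2$ share one. Say $s_1=(1-\lambda)s_0+\lambda s_2$ with $0<\lambda<1$. Their chosen farthest points $t_0,t_1,t_2$ satisfy
\begin{equation}\label{eq:equal}
|s_iu_v|+d(u_v,v)+|vt_i|=r\qquad(v\in U,\ i=0,1,2).
\end{equation}
Let $x=(1-\lambda)t_0+\lambda t_2\in A$. By the triangle inequality,
\begin{equation}\label{eq:convex}
|s_1u_v|\le(1-\lambda)|s_0u_v|+\lambda|s_2u_v|,\qquad
|vx|\le(1-\lambda)|vt_0|+\lambda|vt_2|.
\end{equation}
Adding these and using~\eqref{eq:equal} gives $|vx|\le|vt_1|$ for every $v\in U$. Hence $x=t_1$: this is trivial if $A$ is a point, and follows from Lemma~\ref{lem:tight}(a) otherwise. Consequently both inequalities in~\eqref{eq:convex} are equalities for every $v\in U$.

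The first equality places $s_0$ and $s_2$ on a common ray from $u_v$, so $|s_0u_v|\ne|s_2u_v|$. By~\eqref{eq:equal} we get $t_0\ne t_2$, so $A$ is not a point and $t_1\notin\calV$. The second equality places every $v\in U$ on the line through $t_0$ and $t_2$. This line passes through $t_1$, contrary to Lemma~\ref{lem:tight}(b).
\end{proof}

\section{The Local Convexity Property}
\label{sec:convex}

Let $\calL$ be the set of the $O(n^2)$ lines through two vertices. A point $q\in\calP$ is \emph{generic} if it lies on no line of $\calL$ and on no edge of any $\spm(v)$ with $v\in\calV$. Generic points are dense in $\calP$. For generic $q$, let $\rho_q(v)\in\calV$ be the root of the cell of $\spm(v)$ that contains $q$.

The \emph{constraints of $q$} are the following subsets of $\bbR\times\bbR^2$:
\begin{enumerate}
\item for each closed half-plane $H$ bounded by a line of $\calL$, the set $\bbR\times H$;
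\item for each type $\tau=(A,B)$, the set $C_q(\tau)$ of all pairs $(r,s)$ for which some $x\in A$ satisfies
\[
|s\rho_q(v)|+d(\rho_q(v),v)+|vx|\le r\qquad\text{for all }v\in B.
\]
\end{enumerate}
The displayed inequalities define a convex set of triples $(r,s,x)$, so its projection $C_q(\tau)$ is convex. Thus every constraint is a convex semialgebraic set of constant description complexity. Moreover, a constraint that contains $(r,s)$ also contains $(r',s)$ for all $r'\ge r$.

\begin{lemma}\label{lem:local}
For every $c\in\calP$ there are a generic point $q$ and an intersection $K$ of constraints of $q$ such that
\begin{enumerate}
\item[(a)] $(\dmax(c),c)\in K$;
\item[(b)] if $(r,s)\in K$ and $s$ is sufficiently close to $c$, then $s\in\calP$ and $\dmax(s)\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sequence of generic points $q_i\to c$. Passing to a subsequence, we may assume that they all lie in one open cell $Q$ of the arrangement of $\calL$, and that for each $v\in\calV$ they all have the same root $u_v=\rho_{q_i}(v)$. Let $q=q_1$. The cell $Q$ contains $q$ and misses the boundary of $\calP$. So its closure $\overline Q$ lies in $\calP$, and it contains $c$.

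All points of $Q$ see the same vertices. Indeed, a point $s\in Q$ fails to see a vertex $u$ exactly when $\overline{su}$ properly crosses some edge $\overline{ab}$, and this depends only on the position of $s$ relative to the lines $ua$, $ub$, and $ab$. Since $q$ sees $u_v$, so does every point of $Q$. By continuity,
\begin{equation}\label{eq:upper}
d(s,v)\le|su_v|+d(u_v,v)\qquad(s\in\overline Q,\ v\in\calV).
\end{equation}
Equality holds at every $q_i$, and hence at $c$.

Let $I$ be the set of types $\tau$ with $g_\tau(c)=\dmax(c)$, and put
\[
K=(\bbR\times\overline Q)\cap\bigcap_{\tau\in I}C_q(\tau).
\]
As $\overline Q$ is an intersection of closed half-planes bounded by lines of $\calL$, the set $K$ is an intersection of constraints of $q$. Equality in~\eqref{eq:upper} at $c$ gives (a).

For (b), let $(r,s)\in K$. Then $s\in\overline Q\subseteq\calP$, and~\eqref{eq:upper} gives $g_\tau(s)\le r$ for all $\tau\in I$. If $s$ is sufficiently close to $c$, then by continuity $g_\tau(s)\ne\dmax(s)$ for each of the finitely many types $\tau\notin I$. The type supplied for $s$ by Lemma~\ref{lem:type} therefore belongs to $I$, and so $\dmax(s)\le r$.
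\end{proof}

\section{Computing the Candidate Points}
\label{sec:cand}

For $k\in\{2,3\}$, let $\calK_k$ be the family of all intersections of at most $k$ constraints of one generic point, taken over all generic points.

\begin{lemma}\label{lem:list}
The family $\calK_k$ has $O(n^{3k+2})$ members and can be listed in $O(n^{3k+2}\log n)$ time.
\end{lemma}
\begin{proof}
There are $O(n^{3k})$ ways to choose at most $k$ objects, each a type or a half-plane bounded by a line of $\calL$. Fix one choice. The sets $B$ of the chosen types contain at most $3k$ vertices in total. The intersection of the corresponding constraints of $q$ depends only on the roots $\rho_q(v)$ of these vertices, and hence only on the cell containing $q$ in the overlay of their shortest path maps. This overlay is formed by $O(n)$ segments and hyperbolic arcs, so it has $O(n^2)$ cells. A plane sweep constructs it, with each cell labeled by its roots, in $O(n^2\log n)$ time.
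\end{proof}

For a set $K\subseteq\bbR\times\bbR^2$, let $K[r]=\{s:(r,s)\in K\}$ be its \emph{slice} at $r$. We define two sets of candidates, ignoring any set that has no first point.
\begin{itemize}
\item The set $R$ of \emph{candidate radii} consists of the $r$-coordinates of the first points of the members of $\calK_3$.
\item For $r\in\bbR$, the set $S(r)$ of \emph{candidate points} consists of the first points of the slices $K[r]$ with $K\in\calK_2$.
\end{itemize}
Each candidate takes constant time to compute. By Lemma~\ref{lem:list}, $R$ has size $O(n^{11})$ and can be computed in $O(n^{11}\log n)$ time, while $S(r)$ has size $O(n^8)$ and can be computed in $O(n^8\log n)$ time.

\begin{lemma}\label{lem:cand}
\begin{enumerate}
\item[(a)] If $r\ge r^*$, then $S(r)$ contains a point $c\in\calP$ with $\dmax(c)\le r$.
\item[(b)] The set $R$ contains $r^*$, and $S(r^*)$ contains every geodesic center.
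\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $F=\{s\in\calP:\dmax(s)\le r\}$ is compact and nonempty, so it has a first point $c$. Let $K$ be given by Lemma~\ref{lem:local} for $c$. The convex set $K[r]$ contains $c$, and its points near $c$ belong to $F$. If $K[r]$ contained a point smaller than $c$, then the segment from that point to $c$ would contain points of $F$ smaller than $c$. Thus $c$ is the first point of $K[r]$. Applying Lemma~\ref{lem:lex} in $\bbR^2$ to the slices of the constraints that define $K$, we get $c\in S(r)$.

(b) Let $c$ be a geodesic center, and let $K$ be given by Lemma~\ref{lem:local} for $c$. We claim that $(r^*,c)$ is the only point $(r,s)\in K$ with $r\le r^*$. Suppose that $(r,s)$ is another one. The segment joining the two lies in $K$, so its points $(r',s')$ near $(r^*,c)$ satisfy $s'\in\calP$ and
\[
r^*\le\dmax(s')\le r'\le r^*.
\]
This forces $r=r^*$, and hence $s\ne c$. But then $\dmax$ is constant on an initial part of $\overline{cs}$, contrary to Lemma~\ref{lem:flat}.

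By the claim, $(r^*,c)$ is the first point of $K$, and $c$ is the first point of $K[r^*]$. Lemma~\ref{lem:lex} gives $r^*\in R$ when applied in $\bbR^3$, and $c\in S(r^*)$ when applied in $\bbR^2$.
\end{proof}

\section{Computing the Geodesic Centers}
\label{sec:center}

Given a number $r$, the following \emph{test} decides whether $r\ge r^*$. Compute $S(r)$, discard the points outside $\calP$, and evaluate $\dmax$ at each remaining point. Accept if some value is at most $r$. If the test accepts, then $r\ge r^*$ by the definition of $r^*$. The converse is Lemma~\ref{lem:cand}(a). The test examines $O(n^8)$ points and spends $O(n\log n)$ time on each, so it takes $O(n^9\log n)$ time.

\begin{theorem}\label{thm:main}
A polygonal domain with $n$ vertices has $O(n^8)$ geodesic centers, and all of them can be computed in $O(n^{11}\log n)$ time.
\end{theorem}
\begin{proof}
Compute and sort $R$ in $O(n^{11}\log n)$ time. By Lemma~\ref{lem:cand}(b), $r^*$ is the smallest element of $R$ that the test accepts. Binary search finds it with $O(\log n)$ tests, in $O(n^9\log^2n)$ time. Run the test once more for $r^*$, and report the distinct points $s\in S(r^*)\cap\calP$ with $\dmax(s)=r^*$. By Lemma~\ref{lem:cand}(b), these are exactly the geodesic centers, and there are at most $|S(r^*)|=O(n^8)$ of them.
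\end{proof}

\end{document}
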